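\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Nonlinear Differential Equations for the Multi-Time Joint
Probability of the Airy Process beyond $\beta=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $\beta/2$ or $2/\beta$ is a positive integer. We prove that the
logarithm of the multi-time distribution function of the Airy$_\beta$ process
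satisfies a closed polynomial differential equation in each time and in each
boundary point. This covers the GOE and GSE edge processes, whereas the PDEs of
Adler--van Moerbeke and Wang concern $\beta=2$. We first obtain such equations
for the Dyson Brownian motion, with order and degree independent of the number of
particles.
\end{abstract}

\section{Introduction}

For every $\beta>0$ the top particle of the Dyson Brownian motion has a stationary
scaling limit, the Airy$_\beta$ process \cite{GXZ,HZ}. For $\beta=2$ this is the
Airy process of Pr\"ahofer and Spohn \cite{PS}. The values $\beta=1$ and $\beta=4$
come from real symmetric and quaternionic matrices.\footnote{For $\beta=1$ we mean
the edge limit of the GOE process, and not the process from flat growth models
that is also called Airy$_1$.} In these three cases the one-time law is expressed
through the Painlev\'e II equation \cite{TW96}.

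For several times and $\beta=2$, Adler and van Moerbeke \cite{AvM} (two times) and
Wang \cite{Wang} (any number of times) found a nonlinear PDE for the logarithm of
the joint probability. Tracy and Widom \cite{TW03} found a system of nonlinear
ODEs, Bertola and Cafasso \cite{BC} an isomonodromic description, and Quastel and
Remenik \cite{QR} a matrix KP equation. These results rest on determinantal
formulas. For other $\beta$, Bloemendal and Vir\'ag \cite{BV} described the
one-time law by a linear PDE with an auxiliary variable, and Rumanov \cite{Ru}
related that PDE to nonlinear ODEs for even $\beta$. The multi-time law is known
through the moment formulas of Gorin, Xu and Zhang \cite{GXZ} and the stochastic
characterization of Huang and Zhang \cite{HZ}. We have found no closed
differential equation for it in the literature when $\beta\ne2$.

We obtain such equations, for any number of times, when $\beta/2$ or $2/\beta$ is
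an integer. Like Wang's PDE, they involve only the joint probability, the times
and the boundary points. There is one equation for each variable, so the system is
complete.

The proof deforms the joint probability by an external source of fixed rank. The
deformed integral obeys a linear equation, obtained with Dunkl operators. For even
$\beta$ it also lies in a function space whose dimension is bounded independently
of the number of particles. The two facts together force nonlinear equations, and
the duality $\beta\leftrightarrow4/\beta$ carries these to the other values of
$\beta$. We treat the Dyson Brownian motion in section \ref{sec:Dyson} and pass to
the edge in section \ref{sec:Airy}.

\subsection{Description of the model}

Put $\theta=\beta/2$. The Dyson Brownian motion $\lambda_1\ge\dots\ge\lambda_n$ is
the solution of
\[
d\lambda_k=dW_k+\theta\sum_{l\ne k}\frac{dt}{\lambda_k-\lambda_l},\qquad
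\lambda(0)=0,
\]
where the $W_k$ are independent standard Brownian motions. The stationary process
used in \cite{Wang} is $e^{-t}\lambda(e^{2t})/\sqrt2$. For
$0=t_0<t_1<\dots<t_N$ let
\[
\PP_n(t,a)=\Pr\big(\lambda_1(t_j)\le a_j,\ j=1,\dots,N\big).
\]

We express the transition density by the Dunkl operators
\[
T_k=\frac{\partial}{\partial x_k}
+\theta\sum_{l\ne k}\frac{1-\sigma_{kl}}{x_k-x_l},
\]
where $\sigma_{kl}$ exchanges $x_k$ and $x_l$. The following facts are in
\cite{Ro}. The $T_k$ are antisymmetric for the weight $|V|^\beta$, with $V$ the
Vandermonde, and they obey the product rule when one factor is symmetric. The
Dunkl kernel $E(x,y)$ is entire and satisfies
\[
T^x_kE=y_kE,\quad E(0,y)=1,\quad E(x,y)=E(y,x)=E(\sigma x,\sigma y),\quad
E(cx,y)=E(x,cy).
\]
Adding $c$ to every $x_k$ multiplies it by $e^{c\sum y_k}$. For real $x$, the
function $E(x,\cdot)$ is the Laplace transform of a probability measure on the
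convex hull of the permutations of $x$. Let $B(x,y)$ be the average of
$E(x,\sigma y)$ over all permutations $\sigma$, and let $p_j(x)=\sum_kx_k^j$. The
transition density of $\lambda$ over a time $1/s$ is
\begin{equation}\label{eq:transition}
\mathrm{const}\cdot s^{\nu}e^{-s(p_2(x)+p_2(y))/2}B(sx,y)|V(y)|^\beta,
\qquad \nu=\tfrac n2(1+\theta(n-1)).
\end{equation}

The edge variables are
\begin{equation}\label{eq:edge}
\bar\lambda_k(\bar t)=2n^{2/3}\Big(\frac{\lambda_k(t)}{2\sqrt{\theta nt}}-1\Big),
\qquad t=\frac{n+\bar tn^{2/3}}{\theta}.
\end{equation}
For every $\beta>0$, the process $\bar\lambda_1$ converges in law as $n\to\infty$,
uniformly on compact sets, to the Airy$_\beta$ process $\mathcal A$
\cite{GXZ,HZ}. For $t_1<\dots<t_N$ let
\[
\PP(t,a)=\Pr\big(\mathcal A(t_j)\le a_j,\ j=1,\dots,N\big).
\]

\subsection{Statement of main results}

In both theorems $N\ge1$ is arbitrary, and $\partial$ is any one of the $2N$
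operators $\partial/\partial t_j$, $\partial/\partial a_j$.

\begin{thm}[Dyson Brownian motion]\label{thm:Dyson}
Let $\beta/2$ or $2/\beta$ be a positive integer. There are an integer $K$ and a
polynomial $Q$ with integer coefficients, depending only on $\beta$, $N$ and
$\partial$, such that for every $n\ge1$ the polynomial $Q(n,\cdot)$ is nonzero and
\[
Q\big(n,t,a,\partial\log\PP_n,\partial^2\log\PP_n,\dots,\partial^K\log\PP_n\big)=0.
\]
\end{thm}

\begin{thm}[Airy$_\beta$ process]\label{thm:Airy}
For every $\beta>0$ the function $\PP(t,a)$ is positive and real analytic. If
$\beta/2$ or $2/\beta$ is a positive integer, there are an integer $K$ and a
nonzero polynomial $Q$ with integer coefficients such that
\[
Q\big(t,a,\partial\log\PP,\partial^2\log\PP,\dots,\partial^K\log\PP\big)=0.
\]
\end{thm}

\begin{cor}\label{cor}
For these $\beta$, and in particular for $\beta=1$ and $\beta=4$, the partial
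derivatives of $\log\PP$ of all orders generate a field of finite transcendence
degree. The $2N$ equations can be chosen so that, together with finitely many
Taylor coefficients at one point, they determine $\PP$ among analytic functions.
\end{cor}

\begin{remark}
Wang's equation is explicit, has order three, and allows unions of intervals. We
treat the distribution function, that is, half-lines. Our polynomials come from an
elimination, and we do not compute them. We expect the theorems to hold for all
rational $\beta$, but we have not been able to prove this.
\end{remark}

\subsection{Notational convenience}

Indices $k,l$ label particles, and $R=2^N$. The integer $n$ is the only large
parameter: ``bounded'' means bounded independently of $n$. A tuple of numbers is
\emph{generic} if its entries are algebraically independent over $\QQ$. In section
\ref{sec:Dyson} the number $\theta$ is rational.

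\section{The joint probability in the Dyson Brownian motion}\label{sec:Dyson}

We work with a more general integral. Take $s_1,\dots,s_{N+1}>0$, real
$\kappa_1,\dots,\kappa_N$, and $\alpha_1,\dots,\alpha_N>-1$. Put
$w_i(y)=\prod_ky_k^{\alpha_i}e^{-\kappa_iy_k}$ and
\begin{gather*}
H_if(x)=\int_{\RR_+^n}e^{-s_i(p_2(x)+p_2(y))/2}E(s_ix,y)f(y)|V(y)|^\beta dy,\\
g_1=e^{-s_1p_2/2},\qquad g_{i+1}=H_{i+1}(w_ig_i),\qquad g=g_{N+1},\qquad Z=g(0)>0.
\end{gather*}
The $g_i$ are symmetric entire functions. The number $Z$ is analytic in the
parameters and smooth up to $s_{N+1}=0$. Substituting
$\lambda_k(t_i)=a_i-y^{(i)}_k$ in \eqref{eq:transition} gives
\begin{equation}\label{eq:PZ}
\PP_n=\mathrm{const}\cdot Z\prod_{i=1}^Ns_i^\nu e^{-ns_i(a_i-a_{i-1})^2/2}
\qquad(a_0=0)
\end{equation}
on the locus
\begin{equation}\label{eq:locus}
\alpha=0,\quad s_{N+1}=0,\quad s_i=\frac1{t_i-t_{i-1}},\quad
\kappa_i=s_{i+1}(a_{i+1}-a_i)-s_i(a_i-a_{i-1}).
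\end{equation}
The map $(t,a)\mapsto(s_1,\dots,s_N,\kappa)$ is birational.

Let $\delta$ be a vector field in the variables $s_1,\dots,s_N,\kappa$. Its
coefficients are rational functions over $\QQ$ of these variables and of some
further real parameters $v$. Write $\pi=(s,\kappa,\alpha,v)$.

\begin{prop}\label{prop}
If $\theta$ or $1/\theta$ is a positive integer, there are $K$ and a nonzero
polynomial $Q$ over $\QQ$ such that, for all $n\ge1$ and all $\pi$ at which
$\delta$ is defined,
\begin{equation}\label{eq:QZ}
Q(n,\pi,\delta Z/Z,\dots,\delta^KZ/Z)=0.
\end{equation}
\end{prop}

We shall study $Z$ as the value at $\omega=0$ of
\[
u(\omega)=g(\omega_1,\dots,\omega_R,0,\dots,0),\qquad n\ge R+2.
\]
Put $M=\theta(n-R)$.

\subsection{A linear equation for $u$}

Assume $\alpha_i>1$ for all $i$. For $S\subset\{1,\dots,i-1\}$ define $g_{i,S}$ in
the same way as $g_i$, but with $w_j$ replaced by $w_j/y_1$ for $j\in S$. These
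functions are symmetric in $x_2,\dots,x_n$. They form a vector $\mathbf g_i$ of
length $2^{i-1}$, and $g_{i,\emptyset}=g_i$. The next lemma is a loop equation of
the kind studied for two matrices in \cite{BE}.

\begin{lemma}\label{lem:system}
We have $T_1\mathbf g_i=(C_i-x_1\Sigma_i)\mathbf g_i$, where $\Sigma_i$ is a
positive diagonal matrix. The entries of $C_i$ and $\Sigma_i$ are rational
functions of $(s,\kappa,\alpha)$, homogeneous of degree one and independent of
$n$. The polynomial $\chi_i(x,\xi)=\det(\xi-C_i+x\Sigma_i)$ is irreducible in
$\CC[x,\xi]$.
\end{lemma}

\begin{proof}
Take $C_1=0$ and $\Sigma_1=s_1$. For the induction step write $H=H_{i+1}$,
$s=s_{i+1}$, and omit the index $i$ elsewhere. The properties of $E$ give
\begin{equation}\label{eq:TH}
T_1Hf=s\big(H(y_1f)-x_1Hf\big),\qquad T_1Hf=HT_1f.
\end{equation}
The second identity is an integration by parts. It applies to $f=w\mathbf g$,
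whose extension by zero is $C^1$. The two halves of $\mathbf g_{i+1}$ are
$\mathbf f_0=H(w\mathbf g)$ and $\mathbf f_1=H(w\mathbf g/y_1)$. By \eqref{eq:TH},
\[
T_1\mathbf f_1=s(\mathbf f_0-x_1\mathbf f_1),\qquad
(1+\Sigma/s)T_1\mathbf f_0=(C-\kappa-x_1\Sigma)\mathbf f_0+\alpha\mathbf f_1.
\]
This has the stated form. Taking the determinant by blocks gives
\[
\chi_{i+1}(x,\xi)=\mathrm{const}\cdot y^{2^{i-1}}\chi_i(y,\xi+\kappa-\alpha/y),
\qquad y=x+\xi/s.
\]
The right side is irreducible in $\CC[y^{\pm1},\xi]$, and it is not divisible by
$y$ because $\alpha\ne0$.
\end{proof}

Let $A(x)=C_{N+1}-x\Sigma_{N+1}$. For $n=1$ we write $\psi_{i,S}$ in place of
$g_{i,S}$, and $\psi_S=\psi_{N+1,S}$. The vector $(\psi_S)$ solves $\psi'=A\psi$.
Let $\cV$ be the free $\CC[x]$-module with basis $\psi_S$. Let $\cV_r$ be the
vector space over $\CC(\omega_1,\dots,\omega_r)$ with basis
$\psi_{S_1}(\omega_1)\cdots\psi_{S_r}(\omega_r)$. For the moment these are formal
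symbols, differentiated by means of $A$.

We use the overall size of the parameters as a semiclassical variable. Let $\pi$
be generic and put $\hbar=1/s_1$. Then $\hbar$ is transcendental over
$\FF=\QQ(\hbar s,\hbar\kappa,\hbar\alpha,v)$, and $\bar A=\hbar A$ has entries in
$\FF[x]$. By lemma \ref{lem:system} the curve
\[
\Gamma:\quad\chi(x,\xi):=\det(\xi-\bar A(x))=0
\]
is absolutely irreducible. Hence $\Gamma^R$ is irreducible, and the polynomials
$\chi(\omega_i,\xi_i)$, $i\le R$, generate a maximal ideal $\mathfrak m$ of
$\FF(\omega)[\xi_1,\dots,\xi_R]$. Let $L$ be a polynomial in $\hbar$ and the
operators $\xi_i=\hbar\,\partial/\partial\omega_i$, with coefficients in
$\FF(\omega)$. Modulo $\hbar$ it becomes a commutative polynomial $\bar L$. We call
$L$ \emph{regular} if $\bar L\notin\mathfrak m$.

\begin{lemma}\label{lem:inj}
Let $\pi$ be generic. A regular operator is injective on $\cV_R$. If
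$0\ne\phi\in\cV_1$, then $\phi,\phi',\dots,\phi^{(R-1)}$ is a basis of $\cV_1$.
\end{lemma}

\begin{proof}
Extend the $\hbar$-adic valuation of $\FF(\hbar)$ to $\CC$. Extend it further to
$\CC(\omega)$ by giving a polynomial the least valuation of its coefficients.
Differentiation does not lower this valuation. So, on the residues of coefficient
vectors, $\xi_i$ acts as the matrix $\bar A(\omega_i)^{\mathsf T}$ in the $i$th
tensor factor. By the Cayley--Hamilton theorem this action factors through the
field $\FF(\omega)[\xi]/\mathfrak m$. A regular operator therefore acts invertibly
on residues. A nonzero vector has a constant multiple with nonzero residue, and the
first claim follows.

A nonzero operator of order less than $R$ over $\CC(x)$ has a constant multiple
whose residue is a nonzero polynomial in $\xi$ of degree less than $R$. This
polynomial is prime to $\chi$. The same argument shows that the operator is
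injective on $\cV_1$, which is the second claim.
\end{proof}

In particular $\cV_1$ has no proper nonzero subspace stable under differentiation.
So the functions $\psi_S$ are independent over $\CC(x)$, and for generic $\pi$ we
may identify $\cV$ and $\cV_r$ with spaces of functions.

\begin{lemma}\label{lem:linear}
There are differential operators $L,L'$ in $\omega$, with coefficients in
$\QQ(n,\pi,\omega)$, with the following properties for all large $n$ and generic
$\pi$. The operator $L$ is regular, and
\begin{equation}\label{eq:linear}
L\,\delta u=L'u
\end{equation}
holds for all parameter values near $\pi$.
\end{lemma}

\begin{proof}
We first express $\delta g$ by the $g_{N+1,S}$. Let $\mathcal E_i$ be the span
over $\QQ(n,\pi)$ of the functions $g_{i,S}$, $x_1g_{i,S}$ and $x_1^2g_i$. Since
$g_i$ is symmetric,
\[
T_1(x_1g_i)=x_1T_1g_i+(1+\theta(n-1))g_i.
\]
Together with lemma \ref{lem:system}, in which $\Sigma_i$ is diagonal, this shows
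that $\mathcal E_i$ contains every $T_1g_{i,S}$ and every quadratic expression in
$x_1,T_1$ applied to $g_i$. By \eqref{eq:TH}, the map $f\mapsto H_{i+1}(w_if)$
therefore sends $\mathcal E_i$ into $\mathcal E_{i+1}$. Next,
$\partial_{\kappa_i}w_i=-p_1w_i$, and the Dunkl heat equation reads
\[
\partial_{s_i}g_i=-\frac1{2s_i^2}\sum_kT_k^2g_i-\frac\nu{s_i}g_i.
\]
It follows that
\begin{equation}\label{eq:deltag}
\delta g=\sum_{k=1}^n\sigma_{1k}f\qquad\text{for some }f\in\mathcal E_{N+1}.
\end{equation}

Let $\mathbf u_i$, for $i\le R$, and $\mathbf u_0$ be the values of
$\sigma_{1i}\mathbf g_{N+1}$ and $\hbar M\sigma_{1n}\mathbf g_{N+1}$ at
$(\omega,0,\dots,0)$. Lemma \ref{lem:system} gives
\begin{equation}\label{eq:restricted}
[\xi_i-\bar A(\omega_i)]\mathbf u_i
+\hbar\Big(\frac{M\mathbf u_i}{\omega_i}
+\theta\sum_{1\le j\le R,\ j\ne i}
\frac{\mathbf u_i-\mathbf u_j}{\omega_i-\omega_j}\Big)
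=\frac{\mathbf u_0}{\omega_i},\qquad i=1,\dots,R.
\end{equation}
The components with $S=\emptyset$ are multiples of $u$. We shall eliminate the
other components, as in separation of variables on a spectral curve.

Treat $n$ as an indeterminate and adjoin it to $\FF$. Let $\DD$ be the Noetherian
ring generated over $\FF(\omega)$ by $\hbar$ and the $\xi_i$. Let $\cN$ be the left
$\DD$-module generated by the components of $\mathbf u_0,\dots,\mathbf u_R$, subject
to \eqref{eq:restricted} and to the vanishing of the components with
$S=\emptyset$. Each relation in $\cN$ holds for the actual functions modulo
$\DD u$.

We claim that $(\cN/\hbar\cN)_{\mathfrak m}=0$. By Nakayama's lemma it suffices to
show that, at a general point of $\Gamma^R$, the relations with $\hbar=0$ have only
the zero solution. For general $x$ the matrix $\bar A(x)$ has distinct eigenvalues.
Its left eigenvectors thus define a rational map from the irreducible curve
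$\Gamma$ to projective space whose image lies in no hyperplane, and so do its right
eigenvectors. At $R$ general points of $\Gamma$ the left eigenvectors are therefore
independent. They all annihilate $\mathbf u_0$, so $\mathbf u_0=0$. Then
$\mathbf u_i$ is a multiple of a right eigenvector with nonzero
$\emptyset$-component, so $\mathbf u_i=0$. This proves the claim.

Call a module \emph{negligible} if it has a finite filtration whose quotients are
killed by $\hbar$ and vanish after localization at $\mathfrak m$. Subquotients of
negligible modules are negligible, and every $\cN/\hbar^j\cN$ is negligible by the
claim. Let $z\in\cN$. The increasing chain of submodules
$\{z':\hbar^jz'\in\DD z\}$ stabilizes, so
$\DD z\cap\hbar^j\cN\subset\hbar\DD z$ for large $j$. Thus $\DD z/\hbar\DD z$ is
negligible. This means that $L_0z=\hbar L_1z$ with $L_0$ regular, so the regular
operator $L_0-\hbar L_1$ kills $z$.

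By \eqref{eq:deltag}, the product of $\delta u$ with a nonzero polynomial in
$\hbar$ is represented by such a $z$. This gives \eqref{eq:linear}. For all but
finitely many integers $n$, the denominators that occur stay nonzero and $L$ stays
regular.
\end{proof}

\subsection{A space of bounded dimension}

In this subsection and the next, $\theta=m+1$ is a positive integer. We show that
$u$ lies in a space of bounded dimension built from the one-particle functions
$\psi_S$. This is similar in spirit to Widom's finite rank relations between the
ensembles with $\beta=1,4$ and $\beta=2$ \cite{Wi}.

The function $\psi_S$ is an integral over $y^{(1)},\dots,y^{(N)}\in\RR_+$. A
\emph{cycle} $\gamma$ replaces each of these half-lines either by $\RR_-$ or by the
line $\RR+\mathrm i$. Powers are continued through the upper half-plane. We get $R$
solutions $(\psi^\gamma_S)_S$ of $\psi'=A\psi$, and $(\psi_S)_S$ is a signed sum of
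them. For $\psi=\sum P_S\psi_S\in\cV$ put $\psi^\gamma=\sum P_S\psi_S^\gamma$.

We need the following closure property, for $n=1$.
\begin{itemize}
\item[($*$)] For each integer $j>-\alpha_i$, the function
$H_{i+1}(y^jw_i\psi_{i,S})$ is a combination of the $\psi_{i+1,S'}$ with polynomial
coefficients, and the coefficients are the same for all cycles.
\end{itemize}
For $j\ge-1$ this follows from \eqref{eq:TH}. For $j<-1$ use descending induction:
the derivative of $y^{j+1}w_i\psi_{i,S}$ is $(\alpha_i+j+1)y^jw_i\psi_{i,S}$ plus
terms with higher powers of $y$.

Let $h=h(\gamma)$ be the last index at which $\gamma$ uses $\RR_-$, with $h=0$ if
there is none. Put $\alpha_0=0$ and
\[
e_h(x)=x^{\alpha_{h+1}+\dots+\alpha_N-\alpha_h}
\exp\Big(-\min\Big(\sum_{i=h+1}^{N+1}\frac{s_i}2(y^{(i)}-y^{(i-1)})^2
+\sum_{i=h+1}^N\kappa_iy^{(i)}\Big)\Big),
\]
where the minimum is over real $y^{(i)}$ with $y^{(h)}=0$ and $y^{(N+1)}=x$. Let
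$x\to+\infty$. The integral over $\gamma$ concentrates where $y^{(h)}=O(1/x)$, the
earlier variables are $O(1)$, and the later ones are within $O(1)$ of positive
multiples of $x$. By Laplace's method, $\psi^\gamma_S/e_h$ has an asymptotic series
in powers of $1/x$. Its constant term vanishes unless $\max S=h$, where
$\max\emptyset=0$. For $\max S=h=0$ it is nonzero. For $\max S=h\ge1$ it equals
$c_h\psi^\gamma_{h,S\setminus\{h\}}(0)$ with $c_h\ne0$. By induction on $N$, the
matrix of constant terms is invertible, and so $(\psi^\gamma_S(x))$ is a
fundamental matrix, invertible for every $x\in\CC$.

For $\psi\in\cV$ let $\ord_\gamma\psi$ be the leading power of $x$ in the series
for $\psi^\gamma/e_h$. Let $\gamma_0$ be the cycle with $h=0$. For integers
$d,c\ge0$, let $W(d,c)$ consist of those $\psi\in\cV$ for which
\[
\ord_{\gamma_0}\psi\le M+d,\qquad\ord_\gamma\psi\le d\quad(\gamma\ne\gamma_0),
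\qquad\psi(x)=O(x^{M-c})\quad(x\to0).
\]
Multiplication by $x$ maps $W(d,c)$ into $W(d+1,c)$. Differentiation maps it into
$W(d+1,c+1)$.

\begin{lemma}\label{lem:dim}
$\dim W(d,c)\le R(d+1)+c$.
\end{lemma}

\begin{proof}
Since the matrix of constant terms is invertible,
$\max_\gamma\ord_\gamma\psi=\max_S\deg P_S$. So the elements with all orders at
most $d$ form a space of dimension $R(d+1)$. Allowing
$\ord_{\gamma_0}\psi\le M+d$ adds at most $M$ dimensions.

It remains to see that, for $c<M$, the $M-c$ conditions at $x=0$ are independent
on this larger space. For $0\le j<M-c$ let $\eta_j\in\cV$ be $\psi_\emptyset$ with
the factor $(y^{(1)})^j$ inserted. Its order is at most $j$ on $\gamma_0$ and at
most $0$ on the other cycles, so it lies in that space. By the Andr\'eief and
Harish-Chandra--Itzykson--Zuber formulas, $\det(\eta_j(x_k))$ is a nonzero multiple
of $V(x)g(x)$, with $g$ taken for $M-c$ particles and $\beta=2$. As $g(0)>0$, the
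Wronskian of the $\eta_j$ at $0$ is nonzero.
\end{proof}

A holomorphic function $f$ is \emph{quasi-invariant} if each $f-\sigma_{kl}f$ is
divisible by $(x_k-x_l)^{2m+1}$. We use two known results.

The first is the existence of the Baker--Akhiezer function \cite{CV,VSC,FV09}. It
has the form $\Psi(x,y)=\Pi(x,y)e^{\langle x,y\rangle}$, where $\Pi$ is a
polynomial with highest term $V(x)^mV(y)^m$. It is quasi-invariant in $x$, and it
satisfies $\Psi(x,y)=\Psi(y,x)=\Psi(\sigma x,\sigma y)$, $\Psi(cx,y)=\Psi(x,cy)$
and
\begin{gather}
\Big[\Delta_x-\sum_{k<l}\frac{2m(m+1)}{(x_k-x_l)^2}-p_2(y)\Big]
\frac{\Psi(x,y)}{V(x)^m}=0,\label{eq:CM}\\
\sum_\sigma\operatorname{sgn}(\sigma)\Psi(x,\sigma y)
=c\,V(x)^{2m+1}V(y)^{2m+1}B(x,y),\qquad c\ne0.\label{eq:BA}
\end{gather}

The second is a consequence of the Poincar\'e series of Felder and Veselov
\cite{FV03}. In the quasi-invariant polynomials in $\ell+1$ variables, the
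representation with Young diagram $\tau$ first occurs in degree
\begin{equation}\label{eq:FV}
m\Big(\binom{\ell+1}2-\sum_{(i,j)\in\tau}(j-i)\Big)+\sum_i(i-1)\tau_i.
\end{equation}

We also need the bound
\begin{equation}\label{eq:deg}
\deg_{x_1}\Pi=\deg_{y_1}\Pi\le m(n-1).
\end{equation}
To prove it, write $x'=(x_2,\dots,x_n)$ and fix $y$ with distinct coordinates.
Suppose that $\Pi/V(x)^m\sim x_1^dc(x')$ as $x_1\to\infty$, with $d>0$. Then $c$
has negative degree and has poles only on the diagonals. The coefficient of $x_1^d$
in \eqref{eq:CM} shows that the top homogeneous part of $c$ is constant along lines
of direction $y'$. It tends to $0$ along those lines, so it vanishes. This is a
contradiction.

\begin{lemma}\label{lem:key}
Let $\pi$ be generic, with all $\alpha_i$ sufficiently large in terms of $n$. Then
for each $r\ge0$
\[
V(\omega)^{2m+1}(\omega_1\cdots\omega_R)^{M+m}\,\delta^ru\ \in\
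W(2\theta R+2r,0)^{\otimes R}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: moving one particle to a cycle.} Put $G_1=V^{2m+1}g_1$ and, with
$s=s_{i+1}$,
\begin{equation}\label{eq:G}
G_{i+1}(x)=\int e^{-s(p_2(x)+p_2(y))/2}\,\Psi(sx,y)\,
\frac{w_i(y)G_i(y)}{V(y)^{2m}}\,dy.
\end{equation}
If all variables run over $\RR_+$, then \eqref{eq:BA} shows that $G_{N+1}$ is
$V^{2m+1}g$ times a monomial in the $s_i$. We absorb that monomial in $G_1$.

Now let the first particle run over a cycle $\gamma$. Let the others run over
distinct rays from $0$ that lie in the lower half-plane, close to $\RR_+$. Call the
results $G_i^\gamma$. On these contours
\begin{equation}\label{eq:sep}
|y_k-y_l|\ge c(|y_k|+|y_l|).
\end{equation}
The integrands decay like Gaussians. Since the $\alpha_i$ are large, they also
vanish to high order when any $y_k$ tends to $0$. So the integrals converge, and we
may integrate by parts. Each $G^\gamma_i$ is entire, and it is quasi-invariant
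because $\Psi$ is.

By induction, $G^\gamma_i$ is antisymmetric in $x'$. Indeed, antisymmetry and
quasi-invariance make it divisible by $V(x')^{2m+1}$. The integrand in \eqref{eq:G}
then has no pole at $y_k=y_l$ for $k,l\ge2$, and the rays can be merged into one.
The same deformation shows that the signed sum over $\gamma$ that gives $\psi_S$
turns $G^\gamma:=G^\gamma_{N+1}$ into $V^{2m+1}g$.

\emph{Step 2: dependence on $x_1$.} We claim that
\begin{equation}\label{eq:member}
G_i^\gamma(x)=\sum_SP_S(x)\,\psi^\gamma_{i,S}(x_1),
\end{equation}
where the $P_S$ are polynomials in $x_1$, with coefficients entire in $x'$ and
independent of $\gamma$. This is clear for $i=1$. Assume it for $i$.

Write $\Psi(sx,y)=\mathcal Se^{s\langle x,y\rangle}$, where
$\mathcal S=\Pi(\partial_y,y)$ with the derivatives on the right. Let
$\mathcal S^*$ be its formal adjoint and let $f=e^{-sp_2/2}w_iG_i^\gamma$. Then
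\[
G^\gamma_{i+1}(x)=e^{-sp_2(x)/2}\int e^{s\langle x,y\rangle}F^\gamma(y)\,dy,
\qquad F^\gamma=\mathcal S^*(f/V^{2m}).
\]

The function $F^\gamma$ has no pole at $y_1=y_k$. To see this, work near a general
positive point of that hyperplane. Use $z=y_1-y_k$ and further real linear
coordinates $\tilde y$ fixed by $\sigma_{1k}$. Quasi-invariance at $z=0$ says that
the odd $z$-derivatives of order less than $2m$ vanish there. The operator
$\mathcal S$ gives this property to every exponential, hence to every smooth
function. Take $b=z^jb_0(\tilde y)$, with $j\ge0$ and $b_0$ smooth of small
support. Integrating over a small circle in $z$, we get
\[
\int\!\!\oint bF^\gamma\,dz\,d\tilde y
=\int\!\!\oint\frac{(\mathcal Sb)f}{V^{2m}}\,dz\,d\tilde y=0,
\]
because $(\mathcal Sb)f\,(z/V)^{2m}$ has no term $z^{2m-1}$. So all negative
Laurent coefficients of $F^\gamma$ vanish.

By \eqref{eq:member},
\[
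F^\gamma=y_1^{\alpha_i}e^{-\kappa_iy_1-sy_1^2/2}
\sum_S\tilde P_S(y)\,\psi^\gamma_{i,S}(y_1).
\]
Here the $\tilde P_S$ are independent of $\gamma$ and rational in $y_1$, with poles
at most at $0$ and at the $y_k$. The matrix $(\psi^\gamma_{i,S})$ is invertible, so
the poles at the $y_k$ are absent. Thus the $\tilde P_S$ are Laurent polynomials in
$y_1$, with a pole of order at most $m(n-1)$. Their coefficients are linear
combinations of values of the $F^\gamma$ at finitely many $y_1$ in the upper
half-plane, so they can be integrated over the rays. Property ($*$) now gives
\eqref{eq:member} for $i+1$.

So far we have not used genericity, and we may differentiate in the parameters.
By ($*$), $\delta^rG^\gamma$ also has the form \eqref{eq:member}.

\emph{Step 3: growth.} Write $G^\gamma$ as a single integral over
$y^{(1)},\dots,y^{(N)}$. Up to a constant, the integrand is the product of the $n$
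one-particle integrands and of
\[
V(y^{(1)})^{2m+1}\prod_{i=1}^N
\frac{\Pi(s_{i+1}y^{(i+1)},y^{(i)})}{V(y^{(i)})^{2m}},\qquad y^{(N+1)}=x.
\]
By \eqref{eq:deg} and \eqref{eq:sep}, this factor is at most
\[
(1+|y_1^{(1)}|)^{\theta(n-1)}(1+|x_1|)^{m(n-1)}
\]
times a function of the other particles that is integrable against their weights.
The point is that the powers of $y_1^{(2)},\dots,y_1^{(N)}$ cancel. Each application
of $\delta$ adds at most two to the degree, and derivatives in $x'$ do not affect
the bound. The estimates of Laplace's method also hold for absolute values, and
$y_1^{(1)}$ grows with $x_1$ only on $\gamma_0$. Hence $\delta^rG^\gamma$ and its
$x'$-derivatives have order at most $m(n-1)+2r$ for $\gamma\ne\gamma_0$, and at most
$(m+\theta)(n-1)+2r$ for $\gamma=\gamma_0$.

\emph{Step 4: removing the excess degree.} Put $\ell=n-R$ and fix
$\omega_2,\dots,\omega_R$. Divide $\delta^rG^\gamma$ by
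$V(x_{R+1},\dots,x_n)^{2m+1}$ and evaluate at
$(x,\omega_2,\dots,\omega_R,0,\dots,0)$. This amounts to applying a constant
coefficient differential operator in the last $\ell$ variables. By step 2 the
result is $\psi^\gamma(x)$ for a single $\psi\in\cV$, and $\psi$ obeys the bounds
of step 3.

In the variables $x_1,x_{R+1},\dots,x_n$, the Taylor components of
$\delta^rG^\gamma$ are quasi-invariant, and they are antisymmetric in the last
$\ell$ of these variables. So only the diagrams $(1^{\ell+1})$ and $(2,1^{\ell-1})$
occur. By \eqref{eq:FV} the components have degree at least
\[
m(\ell^2-1)+\binom\ell2=(2m+1)\binom\ell2+m(\ell-1).
\]
Thus every $\psi^\gamma$ vanishes at $0$ to order $m(\ell-1)$. The fundamental
matrix is invertible at $0$, so $x^{-m(\ell-1)}\psi\in\cV$.

This element has order at most $mR+2r$ on $\gamma\ne\gamma_0$, and at most
$M+\theta(R-1)+mR+2r$ on $\gamma_0$. Since $(2m+1)\ell-m(\ell-1)=M+m$, step 1 shows
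that it is the function in the statement, with $\omega_1=x$, up to a factor
independent of $x$. So that function lies in $W(2\theta R+2r,0)$ as a function of
$\omega_1$. By antisymmetry the same holds in each $\omega_i$.
\end{proof}

\subsection{The nonlinear equation for even $\beta$}

We now prove \eqref{eq:QZ} for integer $\theta$ and all large $n$. Let $\pi$ be as
in lemma \ref{lem:key}. Fix distinct positive $\omega^*_2,\dots,\omega^*_R$ and put
\[
\varphi(x)=u(x,\omega^*_2,\dots,\omega^*_R)\prod_{i\ge2}(x-\omega^*_i)^{2m+1}.
\]
This function is entire and nonzero, and $\phi=x^{M+m}\varphi$ lies in
$W(2\theta R,0)$.

Let $\psi\in W(d,R)$, where $d\ge2\theta R+R$. The $(R+1)(e+1)$ elements
\[
x^i\psi,\quad x^i\phi^{(j)}\qquad(0\le i\le e,\ 0\le j<R)
\]
lie in $W(d+e,R)$, which has dimension at most $R(d+e+2)$ by lemma \ref{lem:dim}.
So they are linearly dependent for $e=R(d+1)$. By lemma \ref{lem:inj} the relation
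involves $\psi$. Hence $\psi$ is a combination of $\phi,\dots,\phi^{(R-1)}$ with
rational coefficients of degree at most $e$.

Apply this to $\phi^{(R)}$ and to a basis of each space in lemma \ref{lem:key}. We
obtain numbers $d_0\le d_1\le\cdots$, depending only on $\theta$ and $N$, with two
properties. First, $\varphi$ is annihilated by an operator $\mathcal O$ of order $R$
whose coefficients are polynomials of degree at most $d_0$. Second,
\begin{equation}\label{eq:rho}
\delta^ru=\rho_r[\varphi]:=\sum_{0\le j_1,\dots,j_R<R}
\rho_{r,j}(\omega)\prod_i\varphi^{(j_i)}(\omega_i),
\end{equation}
where the tuple $\rho_r$ of rational functions has degree at most $d_r$. This means
that the numerators and a common denominator have degree at most $d_r$.

Differentiating \eqref{eq:linear} gives
\begin{equation}\label{eq:prolonged}
L\,\delta^{r+1}u=\sum_{i\le r}L_{r,i}\,\delta^iu,
\end{equation}
with fixed operators $L_{r,i}$ over $\QQ(n,\pi,\omega)$. By lemma \ref{lem:inj} the
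products in \eqref{eq:rho} form a basis of $\cV_R$. After reduction modulo
$\mathcal O$, \eqref{eq:prolonged} is therefore a system of equations for the
$\rho_r$. Since $L$ is injective, it determines $\rho_1,\rho_2,\dots$ from $\rho_0$.

Fix $K$. Let $X$ be the set of complex points $(n,\pi,z_0,\dots,z_K)$ at which
these operators are defined, and for which there exist $\mathcal O$ and
$\rho_0,\dots,\rho_K$, with the orders and degrees above, and a polynomial $\tau$ of
degree at most $d_K+R$, such that:
\begin{itemize}
\item[(a)] the $d_K+R+1$ coefficients of $\tau$ obey the Frobenius recursion for
power series solutions of $\mathcal O$ at $0$;
\item[(b)] $(\rho_1,\dots,\rho_K)$ is the only tuple of these degrees which solves
\eqref{eq:prolonged} modulo $\mathcal O$ for $r<K$, given $\rho_0$;
\item[(c)] for each $r$, the numerator of $\rho_r[\tau]-z_r$ vanishes at $\omega=0$
to higher order than the denominator.
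\end{itemize}
These are first order conditions on finitely many complex numbers. By Chevalley's
theorem, $X$ is constructible over $\QQ$. It contains all our points
$(n,\pi,Z,\delta Z,\dots,\delta^KZ)$: take for $\tau$ the Taylor polynomial of
$\varphi$.

The pair $(\mathcal O,\rho_0)$ has a number $K_0$ of coefficients that does not
depend on $K$. The indicial polynomial of $\mathcal O$ has at most $R$ roots, so
(a) leaves at most $R$ free parameters in $\tau$. For given $(n,\pi)$, these data
determine $z$ by (b) and (c). Thus the fibres of $X$ over $(n,\pi)$ have dimension
at most $K_0+R$. Choose $K>K_0+R$. Then a nonzero polynomial over $\QQ$ in
$n,\pi,z_1/z_0,\dots,z_K/z_0$ vanishes on the part of $X$ where $z_0\ne0$.

For each large $n$, this proves \eqref{eq:QZ} for a set of $\pi$ that is dense in
an open set. By analyticity it holds for all $\pi$.

\subsection{Duality}

It remains to treat small $n$ and integer $1/\theta$. For both we expand $Z$ at
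$\kappa=+\infty$. The resulting duality is of the kind known for the moments of a
single $\beta$-ensemble \cite{DE}.

Let $P_\mu$ be the Jack symmetric functions with parameter $1/\theta$. Let
$P^*_\mu$ be the dual basis, so that
$\sum P_\mu(x)P^*_\mu(y)=\prod(1-x_ky_l)^{-\theta}$. Put
\[
(c)_\mu=\prod_{(i,j)\in\mu}\big(c+j-1-\theta(i-1)\big),\qquad
c_i=\alpha_i+1+\theta(n-1).
\]
Let $\EE_i$ be the average for the Laguerre weight $w_i|V|^\beta$, whose total mass
is proportional to $\kappa_i^{-nc_i}$. We use the formulas
\cite[Chapters 12, 13]{Fo}
\[
B(x,y)=\sum_{\ell(\mu)\le n}\frac{P_\mu(x)P_\mu^*(y)}{(n\theta)_\mu},\qquad
\EE_iP_\mu=P_\mu(1^n)\,(c_i)_\mu\,\kappa_i^{-|\mu|},
\]
in which $P_\mu(1^n)$ is $(n\theta)_\mu$ times a number independent of $n$. Define
operators on formal series of symmetric functions by
\[
\mathcal T_if=\sum_\mu\frac{s_i^{|\mu|}}{(n\theta)_\mu}\,
\EE_i\big(P_\mu^*e^{-(s_i+s_{i+1})p_2/2}f\big)\,P_\mu.
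\]
Let $\hat Z$ be $\prod_i\kappa_i^{-nc_i}$ times the constant term of
$\mathcal T_1\cdots\mathcal T_N1$. That constant term is a power series in the
$1/\kappa_i$.

A multiple of $P^*_\mu$ involves only Jack functions whose diagrams contain $\mu$,
so its average is divisible by $(n\theta)_\mu$. The coefficients of the series are
therefore \emph{polynomials} in $n,\alpha,s$. For each integer $n\ge1$, the $P_\mu$
with $\ell(\mu)>n$ vanish in $n$ variables. Hence $\hat Z$ is the series obtained by
integrating $Z$ term by term, up to a factor independent of $s$ and $\kappa$.

\begin{lemma}\label{lem:formal}
For any $\theta>0$ and $n\ge1$, a relation \eqref{eq:QZ} holds for $Z$ if and only
if it holds formally for $\hat Z$.
\end{lemma}

\begin{proof}
Clear denominators, so that the relation is homogeneous in $Z$ and its derivatives.
Put $\kappa=\zeta\kappa^0$ with all $\kappa_i^0>0$. Integrate first over the simplex
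$\sum_i\kappa_i^0p_1(y^{(i)})=Y$. Each derivative of $Z$ takes the form
\[
\int_0^\infty e^{-\zeta Y}Y^{b-1}f(Y)\,dY,\qquad b=n\sum_ic_i,
\]
with $f$ entire and of at most exponential growth on $\RR_+$. Products correspond
to convolutions. So the left side of the relation, divided by a high power of
$\zeta$, has the same form with another $b>0$. By Watson's lemma its asymptotic
series vanishes exactly when the Taylor series of $f$ does, that is, when $f=0$.
Analyticity extends the relation from positive $\kappa$ to all $\kappa$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop}]
Let $\theta$ be an integer. By lemma \ref{lem:formal}, the relation already found
holds for $\hat Z$ for all large $n$. It therefore holds identically in $n$, and
hence for $Z$ for all $n\ge1$.

Now put
\[
\theta'=1/\theta,\qquad n'=-\theta n,\qquad
(s',\kappa',\alpha')=-(s,\kappa,\alpha)/\theta.
\]
The automorphism $p_j\mapsto-p_j/\theta$ sends $P_\mu$ and $P^*_\mu$ to
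$(-1)^{|\mu|}$ times $P^*_{\mu'}$ and $P_{\mu'}$, taken for $\theta'$
\cite[VI.10]{Ma}. Here $\mu'$ is the transposed diagram. Also $(c)_\mu$ equals
$(-\theta)^{|\mu|}$ times $(-c/\theta)_{\mu'}$, taken for $\theta'$. Finally,
\[
c_i'=-c_i/\theta,\qquad n'\theta'=-(n\theta)/\theta,\qquad n'c_i'=nc_i.
\]
So the automorphism carries $\EE_i$ and $\mathcal T_i$ to their primed versions,
and $\hat Z$ is unchanged when all parameters are primed.

The formal identity for $\theta$ is thus a formal identity for $1/\theta$, with
$\delta$ transformed by a linear change of variables. Every vector field of the
allowed kind arises in this way. Lemma \ref{lem:formal} completes the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:Dyson}]
A parameter $c$ in a nonzero relation can be set equal to any rational value $c_0$
in the closure of its range, provided the functions in the relation are continuous
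there. One divides by the highest power of $c-c_0$ and then lets $c\to c_0$. The
new relation is again nonzero.

In this way we put $\alpha=0$ and $s_{N+1}=0$ in \eqref{eq:QZ}. In the coordinates
\eqref{eq:locus} take
$\delta=\sum_j(v_j\,\partial/\partial t_j+v_{N+j}\,\partial/\partial a_j)$. By
\eqref{eq:PZ}, the $\delta^rZ/Z$ and the $\delta^r\log\PP_n$ are related by an
invertible triangular substitution over $\QQ(n,v,t,a)$. We obtain a nonzero
relation
\begin{equation}\label{eq:direction}
Q(n,v,t,a,\delta\log\PP_n,\dots,\delta^K\log\PP_n)=0.
\end{equation}
Now specialize $v$ to a coordinate direction. If $Q$ has a factor $n-n_1$, remove
it. The new relation holds for $n\ne n_1$. It then holds for $n_1$ as well, by lemma
\ref{lem:formal}, which remains valid for $s_{N+1}=0$.
\end{proof}

\section{The joint probability in the Airy$_\beta$ process}\label{sec:Airy}

To take the limit in \eqref{eq:direction} we need the derivatives of $\PP_n$ to
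converge. The next two lemmas hold for every $\beta>0$. The first uses the loop
equation argument of Bourgade, Mody and Pain \cite{BMP}.

\begin{lemma}\label{lem:moment}
Let $D=\sum_k(1+\bar\lambda_k^2)^{-1}$, at any one time. There are $c,C>0$,
depending only on $\beta$, such that $\EE e^{cD^2}\le C$.
\end{lemma}

\begin{proof}
Put $b=n^{1/3}$. The density of $x=\bar\lambda$ is proportional to
$|V|^\beta\exp(-\theta(2bp_1+p_2/(2b)))$. Let
\[
r_k=\frac1{\mathrm i-x_k},\qquad Y=\sum_kr_k-b,\qquad
\Xi=Y^2-\mathrm i-\frac{\mathrm iY}b.
\]
Then $D=\sum|r_k|^2=-\operatorname{Im}Y$, and $|Y|^2\le C(1+|\Xi|)$. Integration by
parts along $\sum r_k\partial_k$ gives
\[
\theta\,\EE(\Xi f)=-\EE\Big((1-\theta)f\sum_kr_k^2+\sum_kr_k\partial_kf\Big).
\]
Take $f=\overline\Xi\,|\Xi|^{2q-2}$, with $q$ a positive integer. Since
$|r_k|\le1$ and $|\partial_k\Xi|\le(2|Y|+1)|r_k|^2$,
\[
\EE|\Xi|^{2q}\le C\,\EE\big(|\Xi|^{2q-1}(1+|\Xi|^{1/2})+q|\Xi|^{2q-2}(1+|\Xi|)\big).
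\]
H\"older's inequality gives $\|\Xi\|_{2q}\le Cq$. Hence $\|D^2\|_{2q}\le Cq$ for all
$q$, and the lemma follows.
\end{proof}

We use the affine change of variables
\begin{equation}\label{eq:affine}
t_j=(n+\bar t_jn^{2/3})/\theta,\qquad a_j=2n+\bar t_jn^{2/3}+b_jn^{1/3}.
\end{equation}

\begin{lemma}\label{lem:analytic}
Each real point $(\bar t,b)$ with $\bar t_1<\dots<\bar t_N$ has a complex
neighbourhood on which the $\PP_n$, for large $n$, are holomorphic and uniformly
bounded.
\end{lemma}

\begin{proof}
Put
\[
\tau_j=n^{1/3}\log(1+\bar t_jn^{-1/3}),\qquad
\bar a_j=2n^{2/3}\Big(\frac{a_j}{2\sqrt{\theta nt_j}}-1\Big).
\]
These converge to $\bar t_j$ and $b_j+\bar t_j^2/4$, locally uniformly for complex
$(\bar t,b)$. So we may use the coordinates $(\tau,\bar a)$. We first continue one
variable at a time.

As a function of $\tau$, the process $\bar\lambda$ is stationary, reversible and
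Markov. Hence $\PP_n$ is a matrix element of a product of projections and of
operators $e^{-(\tau_{j+1}-\tau_j)\mathcal H}$, with $\mathcal H\ge0$ self-adjoint.
It is thus holomorphic, and bounded by $1$, when the gaps $\tau_{j+1}-\tau_j$ have
positive real part.

Next fix $j$ and condition on the configurations at the other times. By
\eqref{eq:transition}, the density of $x=\bar\lambda(\bar t_j)$ is
$|V(x)|^\beta f(x)$. Here $f$ is $e^{-\Lambda p_2}$ times the Laplace transform of a
compactly supported positive measure, and $\Lambda$ is bounded. Therefore
\[
|f(x+\mathrm iy)|\le f(x)e^{\Lambda p_2(y)}\qquad(x,y\in\RR^n).
\]
Let $h_k=1/(\bar a_j+1-x_k)$. For real $|\epsilon|<1$, the substitution
$x_k\mapsto x_k+\epsilon h_k$ turns the conditional probability that all
$x_k\le\bar a_j+\epsilon$ into
\[
\int_{x_k\le\bar a_j}|V(x)|^\beta f(x+\epsilon h)
\prod_{k<l}(1+\epsilon h_kh_l)^\beta\prod_k(1+\epsilon h_k^2)\,dx.
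\]
This continues $\PP_n$ to the strip $|\operatorname{Im}\bar a_j|<1$. For
$\epsilon=\mathrm i\eta$, use $|1+\mathrm iy|\le e^{y^2/2}$ and $\sum h_k^2\le CD$.
The integrand is then at most $|V|^\beta fe^{C\eta^2(1+D^2)}$ in modulus. By lemma
\ref{lem:moment}, the continuation is bounded for small $\eta$, uniformly in $n$
and locally uniformly in the real variables.

Finally, expand $\PP_n$ on a small real box in products of Chebyshev polynomials of
the gaps and of the $\bar a_j$. By the one-variable bounds, the coefficient with
multi-index $\mathbf j$ is at most $Ce^{-c\max_ij_i}$. So the series converges, and
is bounded, on a fixed complex neighbourhood of the box. This last step is
Bernstein's argument on separate analyticity.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:Airy} and corollary \ref{cor}]
Let $F(\bar t,b)=\PP\big(\bar t,(b_j+\bar t_j^2/4)_j\big)$. By the convergence of
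\eqref{eq:edge}, lemma \ref{lem:analytic} and Montel's theorem, $F$ is analytic and
$\PP_n\to F$ with all derivatives. If $\PP(t,\cdot)$ vanished at one point, it would
vanish on an orthant by monotonicity, and hence everywhere. So $\PP>0$.

Let $\beta/2$ or $2/\beta$ be an integer, and let $\partial$ be
$\partial/\partial\bar t_j$ or $\partial/\partial b_j$. By \eqref{eq:affine} this is
the field $\delta$ of \eqref{eq:direction}, with $v$ polynomial in $n^{1/3}$.
Specialize $v$ to this value as in the proof of theorem \ref{thm:Dyson}, working
over $\QQ[n^{1/3}]$, and substitute \eqref{eq:affine}. We get a nonzero polynomial
in $n^{1/3},\bar t,b$ and the $\partial^r\log\PP_n$, which vanishes for all large
$n$. Divide by its highest power of $n^{1/3}$ and let $n\to\infty$. The result is a
nonzero polynomial equation over $\QQ$ in $\bar t,b$ and the $\partial^r\log F$.

For each of the $2N$ variables choose such an equation of least order $K_i$, and
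then of least degree in the highest derivative. The partial derivative of the
equation with respect to that highest derivative is a nonzero analytic function.
Differentiating the equations shows that every $\partial^{\mathbf j}\log F$ with
some $j_i\ge K_i$ is algebraic over the field generated by the coordinates and by
the derivatives of lower total order. So the coordinates and all derivatives of
$\log F$ generate a field of transcendence degree at most $2N+\prod_iK_i$ over
$\QQ$.

The coordinates $(t,a)$ and the derivatives of $\log\PP$ generate the same field.
Hence sufficiently many derivatives of $\log\PP$ in any one variable are
algebraically dependent. This proves theorem \ref{thm:Airy} and the first part of
the corollary.

For the second part, choose minimal equations for $\log\PP$ in the same way. Choose
a point at which their partial derivatives with respect to the highest derivatives
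are all nonzero. There the differentiated equations determine every Taylor
coefficient of $\log\PP$ from those whose order in each variable is at most the
order of the corresponding equation. The domain is connected, so these determine
$\PP$.
\end{proof}

\end{document}
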